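# Extremes of stationary Gaussian storage processes over long windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dębicki and Liu found the exact tail asymptotics of the supremum and infimum of a Gaussian storage process over a window $[0,T]$, under restrictions on the growth of $T$. For the supremum we remove the restriction. For the infimum, their result covers only windows on the Pickands scale. We prove that their formula holds on polynomially longer windows, and we find exactly where it fails for fractional Brownian queues. For long-range dependent queues we obtain explicit exact asymptotics up to windows proportional to the level.

## 1. Setting, previous work and results

Let $X$ be a continuous centered Gaussian process on $\mathbb R$ with stationary increments, $X(0)=0$ and variance $v=\sigma^2$. We use the assumptions of Dębicki and Liu [1]:

- $v$ is positive and $C^2$ on $(0,\infty)$, and $v',v''$ are ultimately monotone;
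- $v$ is regularly varying at $\infty$ with index $2\alpha\in(0,2)$, and at $0$ with index $2\alpha_0\in(0,2]$;
- $c>0$, $\beta>\alpha$, and $\varphi=\lim_{u\to\infty}v(u^{1/\beta})/u\in[0,\infty]$ exists.

Put $d(s)=cs^\beta$, $Y=X-d$ and $Q(t)=\sup_{s\ge t}\{X(s)-X(t)-d(s-t)\}$. For $T=T(u)$ and $u\to\infty$ we study
$$\psi^{\sup}_T=P\big(\sup_{[0,T]}Q>u\big),\qquad \psi^{\inf}_T=P\big(\inf_{[0,T]}Q>u\big),\qquad \psi_0=P(Q(0)>u).$$

Let $\tau\asymp u^{1/\beta}$ minimize $m(s)=(u+d(s))/\sigma(s)$, and set
$$m=m(\tau),\qquad \theta=m/\sigma(\tau),\qquad w=\tau/m .$$
The *Pickands scale* $\Delta$ is $1$ if $0<\varphi<\infty$, and otherwise the least positive solution of $\theta^2v(\Delta)=2$.

The process $\theta X(\Delta\,\cdot)$ converges to a process $\xi$, whose variance function we call $\gamma$. Here $\xi$ is $\sqrt2B_{\alpha_0}$, a multiple of $X$, or $\sqrt2B_\alpha$, according as $\varphi=0$, $0<\varphi<\infty$ or $\varphi=\infty$, where $B_H$ is fractional Brownian motion (fBm). Define
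$$\mathcal H(\kappa)=\lim_{S\to\infty}\frac1S E\max_{[0,S]}e^{\kappa\xi-\kappa^2\gamma/2},\qquad \mathcal G_\lambda=E\min_{[0,T]}e^{\lambda X-\lambda^2v/2},$$
and write $\mathcal H=\mathcal H(1)$ and $\mathcal G=\mathcal G_\theta$. Let $\Psi$ be the standard normal tail.

### Previous results

The result of Dieker [2], in the form given in [1], is
$$\psi_0\sim\mathcal H\,\frac w\Delta\sqrt{\frac{2\pi}{\alpha(\beta-\alpha)}}\;\Psi(m).\tag{1}$$
Theorems 3.1–3.4 of [1] extend the fBm results of [3, 4]. They evaluate $\psi_T^{\sup}$ for $T=O(\Delta)$ and show that
$$\psi_T^{\sup}\sim \mathcal H\,(T/\Delta)\,\psi_0\quad\text{if }T/\Delta\to\infty\text{ and }T\le e^{bm^2}\text{ for some }b<\tfrac12,\tag{2}$$
$$\psi_T^{\inf}\sim\mathcal G\,\psi_0\quad\text{if }T=O(\Delta).\tag{3}$$

For longer horizons, Hüsler and Piterbarg [5] proved a Gumbel law for fBm input. Kosiński and Liu [6] proved almost sure results for $\beta=1$ and asymptotically pure power variances.

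For the infimum, I know of no exact asymptotics with $T/\Delta\to\infty$ outside the Brownian case. The sojourn results of [7] for general $H$ are on the scale $\Delta$, and the busy period results of [11] are logarithmic. Dębicki, Hashorva and Novikov recently found the decay of the constants $\mathcal G_\lambda$ as $T\to\infty$ [8], and tail asymptotics for the minimum of a fixed Gaussian process [9]. Those results do not give the tail of $\inf Q$.

### New results

**Theorem 1.** If $T/\Delta\to\infty$, with no upper restriction on $T$, then
$$\psi_T^{\sup}\sim1-\exp(-\mathcal H\,T\psi_0/\Delta).$$

Together with [1], this covers every window for the supremum. Our main results concern the infimum. Put
$$L=\theta^2v(T),\qquad \nu=T/w,\qquad \zeta=\nu+(1+L)/m .$$

**Theorem 2.** For all $\alpha,\beta$ as above and all $T=o(u^{1/\beta})$,
$$\log\frac{\psi_T^{\inf}}{\mathcal G\,\psi_0}=O(\zeta+\zeta^2)+o(1).$$
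In particular, $\psi_T^{\inf}\sim\mathcal G\psi_0$ whenever $\zeta\to0$. This includes all $T\le\Delta u^{\epsilon}$, for some $\epsilon>0$. Moreover, $\log(\psi_T^{\inf}/\psi_0)\sim\log\mathcal G$ throughout the range $\Delta\ll T\ll u^{1/\beta}$.

Let $p_Y(s)=P(\min_{[s,s+T]}Y>u)$.

**Theorem 3.** Let $\beta=1$ and $T=O(u)$. For every sufficiently large constant $K$,
$$\psi_T^{\inf}\sim\frac1\Delta\int_{\tau/K}^{K\tau}\mathcal H(\kappa_s)\,p_Y(s)\,ds,$$
where $\theta\kappa_s$ is the right hazard rate of $\min_{[s,s+T]}Y$ at $u$. If $T=o(u)$, then $\mathcal H(\kappa_s)$ may be replaced by $\mathcal H$.

For long-range dependent input we evaluate this integral. Let $\Sigma(s)$ be the covariance matrix of $(X(s),X(s+T))$, and put
$$\mathbf b=(u+cs,\;u+cs+cT)^\top,\qquad \boldsymbol\lambda=(\lambda_1,\lambda_2)^\top=\Sigma^{-1}\mathbf b,\qquad q(s)=\mathbf b^\top\Sigma^{-1}\mathbf b .$$

**Theorem 4.** Let $\beta=1$ and $\alpha>1/2$. There is $a_0>0$ such that, if $T/\Delta\to\infty$ and $T\le a_0u$, then
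$$\psi_T^{\inf}\sim\frac{\mathcal H}{\Delta}\Big(\frac{\lambda_1+\lambda_2}{\theta}\Big)^{1/\alpha}\frac{e^{-q/2}}{\lambda_1\lambda_2\sqrt{\pi q''\det\Sigma}},\tag{4}$$
evaluated at the minimizer $s_*$ of $q$ on $[\tau/2,2\tau]$. If also $T=o(u)$, then
$$\psi_T^{\inf}\sim\psi_0\sqrt{\frac8{\pi L}}\;e^{-(q(s_*)-m^2)/2},\qquad q(s_*)=m^2+\frac L4-(1+o(1))\frac{\alpha(2\alpha-1)}4\nu^2 .\tag{5}$$

**Theorem 5.** Let $\beta=1$, $X=B_H$ with $H\ne1/2$, and $T=o(u)$. Then $\psi_T^{\inf}\sim\mathcal G\psi_0$ if and only if
$$T=o(u^H)\quad(H>\tfrac12),\qquad\qquad T=o\big(u^{(3H-1)/(2H)}\big)\quad(H<\tfrac12).$$
For $H<1/2$, with $A_H=\Gamma(\frac12+H)\Gamma(1-2H)/\Gamma(\frac12-H)$, we have more precisely
$$\log\frac{\psi_T^{\inf}}{\mathcal G\psi_0}=-(1+o(1))\frac{1-2H}{8(1-H)}A_H^2\frac{L^2}{m^2}+o(1).\tag{6}$$

For example, when $H=3/4$, (3) requires $T=O(u^{2/3})$. Its formula in fact holds exactly for $T=o(u^{3/4})$, and (4) continues up to $T=a_0u$. We do not treat the infimum for $T\gg u^{1/\beta}$, and we do not optimize $a_0$.

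**Method.** When $T\gg\Delta$, the usual double-sum error terms are too large compared with $\psi^{\inf}_T$. We instead condition on the convex event that a Gaussian minimum is high, and bound every error relative to the probability of that event.

Several ingredients come from elsewhere. Log-concavity of the tail of a Gaussian minimum was used in [10]. Regression on an average of the process comes from [12]. Tilting by an equilibrium measure and the constant $A_H$ appear in [8]. The reduction to two endpoints has analogues in [8, 9], and the last-exit decomposition is in the spirit of [13]. Theorem 1 uses the classical blocking method, as in [5, 6].

## 2. Preliminaries

The letter $C$ denotes constants independent of $u$, and $u$ is always large. We pass to subsequences freely. We use the Cameron–Martin formula, log-concavity of Gaussian measures, chaining and the Borell–TIS inequality [17].

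By the monotone density theorem and Potter's bounds [15],
$$tv'(t)/v(t)\to2\alpha,\qquad t^2v''(t)/v(t)\to2\alpha(2\alpha-1)\qquad(t\to\infty),\tag{7}$$
and there is $\rho>0$ such that, for $0<a\le b$,
$$\frac{v(a)}{v(b)}\le C\Big(\frac ab\Big)^{2\rho},\qquad\qquad \frac{a^2v(b)}{b^2v(a)}\le C\Big(\frac{1+a}b\Big)^{1-\alpha}\ \text{ if }b\ge1.\tag{8}$$
The second bound also uses $v(a)\ge a^2/C$ near $0$ [1, Lemma 5.2]. Taking $b=\tau$ gives
$$(a/w)^2\le C\big((1+a)/\tau\big)^{1-\alpha}\,\theta^2v(a),\qquad a\le\tau.\tag{9}$$
Consequently $\theta^2v(w)\to\infty$, and $\Delta/w$ is bounded by a negative power of $u$.

Note also that $\theta u\asymp m^2$, that $m$ is regularly varying with positive index, and that $\tau/\Delta\le m^C$. Chaining and (8) give $E\max_{[0,b]}|X|\le C\sigma(b)$.

Write $z=(s-\tau)/w$. By (7), the function $m(\tau t)/m$ converges locally uniformly, with two derivatives, to $(\beta-\alpha+\alpha t^\beta)/(\beta t^\alpha)$. Hence
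$$m(s)^2-m^2\ge z^2/C\ \text{ if }s\asymp\tau,\qquad m(s)^2-m^2=(\alpha(\beta-\alpha)+o(1))z^2\ \text{ if }s\sim\tau.\tag{10}$$

**Lemma 6.** For every $B$ and all sufficiently large $K$,
$$P\big(\exists\,t\in[0,\tau],\ s\in[0,\infty)\setminus[2\tau/K,K\tau/2]:\ X(t+s)-X(t)-d(s)>u\big)\le e^{-Bm^2}.$$

*Proof.* For $s\le2\tau/K$, the variance is at most $CK^{-2\rho}v(\tau)$ and the expected supremum is $O(\sigma(\tau))=o(u)$.

For $s\in[R\tau,2R\tau]$ with $R=2^{j-1}K$, $j\ge0$, the standard deviation and the expected supremum of the centered field are at most $CR^{(\alpha+\beta)/2}\sigma(\tau)$, while $d(s)\ge R^\beta u/C$. Apply Borell–TIS on each range and sum. ∎

## 3. A Pickands theorem for the maximum of a minimum

Fix $K\ge2$. Let $I=[\tau/K,K\tau]$, $I^+=[\tau/(2K),2K\tau]$ and $T\le K\tau$. Let $f\in C^2(I^+)$ and $g\in C[0,T]$, depending on $u$, satisfy
$$|f-d|\le u/4,\qquad |f''|\le Cu/\tau^2,\qquad 0\le g\le Cu.\tag{11}$$
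Define
$$Z_s(a)=X(s)-X(-a)-f(s)-g(a),\qquad M(s)=\min_{0\le a\le T}Z_s(a),\qquad U_s=\theta(M(s)-u).$$
Although $M$ is not Gaussian, its increments are.

Put $p(s)=P(U_s>0)$ and $E_s=E(\,\cdot\mid U_s>0)$. Let $\kappa_s$ be the right derivative of $-\log P(U_s>y)$ at $y=0$. All estimates in this section are uniform for $s$ within distance $w$ of $I$.

**Lemma 7.** We have $p(s)\ge e^{-Cm^2}$ and $C^{-1}\le\kappa_s\le C$. Let $\eta$ be a centered Gaussian linear functional of $X$, and suppose that $k(a)=\theta\operatorname{Cov}(\eta,Z_s(a))$ takes values in $[k_-,k_+]$. Then, for all real $y$,
$$P(U_s>-y-k_-)\le E[e^{\eta-\operatorname{Var}\eta/2};U_s>-y]\le P(U_s>-y-k_+),\tag{12}$$
$$\kappa_sk_-\le E_s\eta\le\kappa_sk_+,\tag{13}$$
$$E[e^{\eta-E_s\eta};U_s>-y]\le p(s)\,e^{\kappa_sy+\operatorname{Var}\eta/2}.\tag{14}$$

*Proof.* Let
$$G(t,y)=\log P\big(\min_a\{\theta(Z_s(a)-u)+tk(a)\}>-y\big).$$
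The Cameron–Martin formula gives $E[e^{t\eta};U_s>-y]=e^{t^2\operatorname{Var}\eta/2+G(t,y)}$, which implies (12).

By regular variation, $\operatorname{Cov}(X(s),Z_s(a))\ge v(\tau)/C$. Also $P(U_s>-Cm^2)\ge1/2$. Apply (12) with $\eta$ a large multiple of $\theta X(s)$, followed by Cauchy–Schwarz. This gives $P(U_s>m^2)\ge e^{-Cm^2}$, and shows that the tail of $U_s$ is everywhere positive. On the other hand, $p(s)\le P(X(s)>3u/4)\le e^{-m^2/C}$.

Thus $G$ is finite. It is jointly concave, because its defining constraint is convex in $(X,t,y)$. Concavity of $G(0,\cdot)$ and the three bounds above give $\kappa_s\asymp1$.

The function $G(\cdot,0)$ is differentiable at $0$, with derivative $E_s\eta$. For $t>0$,
$$G(t,0)\le G(0,tk_+)\le G(0,0)+\kappa_stk_+ .$$
Applying this to $\pm\eta$ proves (13).

Finally, the supergradient $\kappa_s$ of $G(0,\cdot)$ at $0$ extends to a supergradient of $G$ at $(0,0)$. Its first coordinate must be $E_s\eta$. So $G(1,y)\le G(0,0)+E_s\eta+\kappa_sy$, which is (14). ∎

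**Proposition 8.** Let $\Pi=\int_Ip$. Assume that the integral of $p$ over the $w$-neighbourhoods of the endpoints of $I$ is $o(\Pi)$. Then
$$\Pi/(K\tau)\le P(\max_IM>u)\le C\Pi/\Delta.\tag{15}$$
If in addition $\beta=1$ or $\zeta\le\log u$, then
$$P(\max_IM>u)\sim\frac1\Delta\int_I\mathcal H(\kappa_s)p(s)\,ds.\tag{16}$$

*Proof.* **Step 1: local increments.** For $|r|\le\tau/(4K)$, Taylor's formula gives
$$2\theta^2\operatorname{Cov}(X(s+r)-X(s),Z_s(a))=\theta^2rv'(s+a)-\theta^2v(r)+O(r^2/w^2).\tag{17}$$
In a combination $\sum c_i(X(s+r_i)-X(s))$ with $\sum c_ir_i=0$, the first term on the right cancels. The same combination of increments of $\theta f$ is $O(\sum|c_i|r_i^2/w^2)$.

Let $A_s(h)=U_{s+h\Delta}-U_s$ and $\bar A_s=A_s-E_sA_s$. Applying (13) to the centered part of $A_s(h)-hA_s(1)$ gives, uniformly for bounded $h$,
$$E_sA_s(h)=b_sh-\kappa_s\gamma(h)/2+o(1),\qquad b_s:=E_sA_s(1)+\kappa_s\gamma(1)/2.\tag{18}$$
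No bound on the slope $b_s$ is assumed.

Consider the measure $e^{-\kappa_sy}p(s)^{-1}P(\,\cdot\cap\{U_s>-y\})$. By (14) it has mass at most one, and under it $\bar A_s$ has sub-Gaussian increments. On $[-S,S]$ their variance proxy is $\theta^2v(\Delta|h-h'|)\le C_S|h-h'|^{2\rho}$. Chaining gives tightness of $\bar A_s$ under these measures, and
$$P\big(U_s>-y,\ \max_{|h|\le S}|\bar A_s(h)|\ge x\big)\le C_S\,p(s)\,e^{\kappa_sy-x^2/C_S},\qquad x\ge0.\tag{19}$$

**Step 2: one cell and two cells.** Put
$$R_s=\max_{0\le h\le1,\ \pm}|A_s(\pm h)-hA_s(\pm1)|,\qquad F_s=\{U_s+R_s>0\},\qquad \mathcal C_s=\{\max_{[s,s+\Delta]}M>u\}.$$
Comparing $M$ with its chord shows that $\mathcal C_s\subset F_s\cup F_{s+\Delta}$. By (18), $R_s\le C+2\max_{[-1,1]}|\bar A_s|$. Summing (19) over the integer part of $R_s$ yields
$$P(F_s,\ R_s\ge x)\le Cp(s)e^{-x^2/C},\qquad P(\mathcal C_s)\le C\big(p(s)+p(s+\Delta)\big).\tag{20}$$
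Integrating the second bound proves the upper bound in (15). The lower bound is trivial.

Let $s'-s=D\ge\Delta$ and $s_0=(s+s')/2$. We claim that, for some $\rho'>0$,
$$P(F_s\cap F_{s'})\le C\big(p(s)+p(s_0)+p(s')\big)\exp\{-(D/\Delta)^{\rho'}/C\}.\tag{21}$$

Suppose first that $D\le\epsilon\tau$, where $\epsilon$ is a small constant. Put $\ell=\theta^2v(D)$, $\kappa=\kappa_{s_0}$ and $\eta=U_{s_0}-(U_s+U_{s'})/2$. The variable $\eta$ is Gaussian. A direct computation, (13) and (17) give
$$\operatorname{Var}\eta=\theta^2v(D/2)-\ell/4,\qquad E_{s_0}\eta=\kappa\theta^2v(D/2)/2+O(D^2/w^2).$$
For $|t-\kappa|\le\epsilon$, it follows from (8) and (9) that
$$-tE_{s_0}\eta+t^2\operatorname{Var}\eta/2=-\kappa^2\ell/8+O(\epsilon\ell+D^2/w^2)\le-\ell/C .$$

Split the event $\{U_{s_0}-\eta>-x\}$, $x\ge0$, according to $U_{s_0}\in(-j,1-j]$, $j\in\mathbb Z$. On the $j$th piece, $\eta<1-j+x$. By Markov's inequality and (14) applied to $-t\eta$, with $t=\kappa+\epsilon\operatorname{sgn}j$, this piece has probability at most $Cp(s_0)e^{Cx-\epsilon|j|-\ell/C}$. Hence
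$$P(U_s>-x,\ U_{s'}>-x)\le Cp(s_0)e^{Cx-\ell/C}.$$
Take $x=\sqrt\ell$, and use (20) when $R_s\ge x$ or $R_{s'}\ge x$. Since $\ell\ge(D/\Delta)^{2\rho}/C$, this proves (21).

Suppose next that $D>\epsilon\tau$. Take $\eta=\theta(2X(s)-X(s+r)-X(s-r))$ with $r=\epsilon'\tau$, and put $\ell=\theta^2v(r)\asymp m^2$. Then
$$\operatorname{Var}\eta\le4\ell,\qquad E_s\eta=\kappa_s\ell+O(r^2/w^2),\qquad E_{s'}\eta=O_\epsilon(r^2/w^2).$$
The last estimate holds because $\operatorname{Cov}(\eta,Z_{s'}(a))$ involves only second differences of $v$ at $D$ and at $s+a$.

For small $\epsilon'$, (9) shows that the two conditional means differ by at least $\ell/C$. So $\eta$ always deviates from one of them by at least $\ell/(2C)$, and (14) gives
$$P(U_s>-x,\ U_{s'}>-x)\le C(p(s)+p(s'))e^{Cx-\ell/C}.$$
We conclude as before, using $D/\Delta\le m^C$.

**Step 3: the local limit.** Take any $s=s(u)$ with $\kappa_s\to\kappa$. Fix $y$ and let
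$$\eta=\frac{y\,(2X(s)-X(s+w)-X(s-w))}{\theta v(w)} .$$
Since $\theta^2v(w)\to\infty$, we have $\operatorname{Var}\eta\to0$ and $k(a)\to y$ uniformly. Jensen's inequality, (13) and (14) give $E_se^\eta\to e^{\kappa y}$. By (12) and monotonicity,
$$P(U_s>-y)/p(s)\to e^{\kappa y}\quad\text{for every }y.\tag{22}$$

Next, there is a centered Gaussian linear functional $\chi$ with
$$\operatorname{Var}\chi\to0,\qquad \theta\operatorname{Cov}(\chi,Z_s(a))=\theta^2\Delta v'(s+a)/2+o(1)\quad\text{uniformly in }a.$$

- If $\beta=1$, take $\chi=\theta\Delta(X(s+w)-X(s-w))/(2w)$. The covariance error is $O(\Delta/w)$ by (17). Since $w\to\infty$ in this case, (8) gives $\operatorname{Var}\chi\le C\Delta^2v(w)/(w^2v(\Delta))\to0$.
- If $\zeta\le\log u$, take $\chi=\theta\Delta v'(s)X(s)/(2v(s))$. Its variance is $O(\Delta^2/w^2)$, and the covariance error is $O(\zeta\Delta/w)$.

Now let
$$\eta=\theta\sum c_i\big(X(s+h_i\Delta)-X(s)\big)-\chi\sum c_ih_i .$$
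By (17), its function $k$ converges uniformly to the constant $-\frac12\sum c_i\gamma(h_i)$. Therefore (12), (13) and (22) give
$$E[e^{\eta-E_s\eta}\mid U_s>-y]\to\exp\Big\{\tfrac12\operatorname{Var}\sum c_i\xi(h_i)\Big\}.$$
By (14), $\chi-E_s\chi\to0$ in conditional probability. With tightness, we obtain $\bar A_s\Rightarrow\xi$ given $U_s>-y$, for every $y$.

Together with (22), this says that under $P/p(s)$ the pair $(U_s,\bar A_s)$ converges weakly, on each set $\{U_s>-y\}$, to $\kappa e^{-\kappa x}dx\otimes\operatorname{Law}(\xi)$. We draw two consequences.

First, by (18), the portmanteau theorem and $Ee^{\kappa\xi(h)-\kappa^2\gamma(h)/2}=1$, for fixed $h$ and $x$,
$$b_sh\ge x\quad\Longrightarrow\quad\liminf p(s+h\Delta)/p(s)\ge e^{\kappa x}.\tag{23}$$

Second, for an integer $S\ge2$, put
$$p_S(s)=P\big(\max_{[s,s+\Delta]}M>u\ge\max_{[s+\Delta,s+S\Delta]}M\big),\qquad W=\kappa\xi-\kappa^2\gamma/2.$$
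Then
$$b_s\to0\quad\Longrightarrow\quad \frac{p_S(s)}{p(s)}\to\mathcal H_S(\kappa):=E\big(\max_{[0,1]}e^W-\max_{[1,S]}e^W\big)^+.\tag{24}$$
Here (19) makes the contribution of $\{U_s\le-y\}$ uniformly small as $y\to\infty$.

Tilting by $e^{W(1)}$ shows that $\mathcal H_S=E\max_{[0,S]}e^W-E\max_{[0,S-1]}e^W$. Hence the decreasing limit of $\mathcal H_S(\kappa)$ is $\mathcal H(\kappa)$. Since $\xi(h)=o(\gamma(h))$ almost surely as $h\to\infty$, dominated convergence shows that this limit is continuous in $\kappa$. By Dini's theorem the convergence is locally uniform. Finally, Bonferroni's inequality on the grid $R\mathbb Z$ gives, for large $R$,
$$\mathcal H(\kappa)\ge R^{-1}\Big(1-\sum_{j\ge1}e^{-\kappa^2\gamma(jR)/8}\Big)>0.$$

**Step 4: large slopes carry no mass.** Let $\mathcal B=\{s\in I:|b_s|>\epsilon\}$. By (23), for fixed $R$ and large $u$,
$$p(s)\le2e^{-\epsilon R/C}\big(p(s+R\Delta)+p(s-R\Delta)\big),\qquad s\in\mathcal B.$$
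Integrating and letting $R\to\infty$ gives $\int_{\mathcal B}p=o(\Pi)$. This remains true for some $\epsilon=\epsilon(u)\to0$, which we now fix.

If $s+\Delta\in I\setminus\mathcal B$, then $p(s+\Delta)\le Cp(s)$ by (23). So (20) gives $\int_{\mathcal B}p_S=o(\Pi)$. Off $\mathcal B$, (24) applies uniformly. Therefore
$$\int_Ip_S(s)\,ds=\int_I\mathcal H_S(\kappa_s)p(s)\,ds+o(\Pi).\tag{25}$$

**Step 5: last exit.** Let $s^\dagger=\sup\{s\in I:M(s)>u\}$, with $\sup\emptyset=-\infty$. By Fubini's theorem,
$$\Delta\,P(\max_IM>u)=\int P(s<s^\dagger\le s+\Delta)\,ds.$$
If $[s,s+S\Delta]\subset I$, the integrand differs from $p_S(s)$ by at most
$$\sum_{j\ge S,\ s+j\Delta\in I}P(\mathcal C_s\cap\mathcal C_{s+j\Delta}).$$
By (21), these errors integrate to at most $\epsilon_S\Pi$, where $\epsilon_S\to0$ as $S\to\infty$. The remaining values of $s$ contribute $o(\Pi)$, by (20) and the endpoint assumption. Use (25) and let $S\to\infty$. ∎

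## 4. Proofs of Theorems 2 and 3

We first estimate $p_Y$. Let $\mu$ be a probability measure on $[0,T]$, and write $\bar F=\int F(s+a)\,\mu(da)$. Set
$$x=\frac{u+\bar d}{\sqrt{\operatorname{Var}\bar X}},\qquad \lambda=\frac{u+\bar d}{\operatorname{Var}\bar X},\qquad k(a)=\frac{\operatorname{Cov}(X(s+a),\bar X)}{\operatorname{Var}\bar X}-1,$$
$$\Lambda=-\log E\exp\min_a\{\lambda(Y(s+a)-\bar Y)+x^2k(a)\}.$$

**Lemma 9.** If $x\ge1$ and $|k|\le\delta\le1/2$, then, with $\omega=x\delta+(1+|\Lambda|)/x$,
$$\log p_Y(s)=\log\Psi(x)-\Lambda+O(\omega+\omega^2).$$

*Proof.* Let $N=\bar X/\sqrt{\operatorname{Var}\bar X}$ and
$$V(a)=\lambda(Y(s+a)-\bar Y)+x^2k(a)-xNk(a).$$
Then $V$ is independent of $N$. Since $\int V\,d\mu=0$, we have $J:=-\min V\ge0$. Put $\Lambda_0=-\log Ee^{-J}$. Independence gives $|\Lambda-\Lambda_0|\le C(x\delta+x^2\delta^2)$, so $1+\Lambda_0\le Cx\omega$.

Because $\lambda(Y(s+a)-u)=V(a)+x(N-x)(1+k(a))$,
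$$E\Psi\Big(x+\frac J{x(1-\delta)}\Big)\le p_Y(s)\le E\Psi\Big(x+\frac J{x(1+\delta)}\Big).$$
For $y\ge0$ we have
$$e^{-(x+1/x)y-y^2/2}\le\Psi(x+y)/\Psi(x)\le e^{-xy}.$$
By Jensen's inequality, $p_Y(s)/\Psi(x)\le e^{-\Lambda_0/(1+\delta)}\le e^{-\Lambda_0+C\omega^2}$.

For the lower bound, use the probability measure $\tilde P=e^{\Lambda_0-J}P$. Since $\tilde P(J>\Lambda_0+y)\le e^{-y}$, we have $\tilde EJ^2\le C(1+\Lambda_0)^2$. Jensen's inequality gives
$$\frac{p_Y(s)}{\Psi(x)}\ge e^{-\Lambda_0}\tilde E\exp\{-C(\delta+x^{-2})J-CJ^2/x^2\}\ge e^{-\Lambda_0-C\omega^2}.\qquad∎$$

**Lemma 10.** If $T=o(\tau)$, then uniformly for $s\in I^+$,
$$\log p_Y(s)=\log\Psi(m(s))+\log\mathcal G+O\big(\zeta(1+\zeta+|z|)\big).$$

*Proof.* Take $\mu$ to be the point mass at $0$. Then $x=m(s)$, $\lambda/\theta=1+O(|z|/m)$, and
$$k(a)=\frac{v(s+a)-v(s)-v(a)}{2v(s)}=O(\zeta/m).$$
With $\phi=\lambda^2v/2-\lambda d$, the expression minimized in $\Lambda$ equals
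$$\lambda(X(s+a)-X(s))-\lambda^2v(a)/2+\phi(s+a)-\phi(s).$$
The first-order condition for $\tau$ is $\theta v'(\tau)=2d'(\tau)$. It gives $|\phi'|\le C(|z|+\nu)/w$ on $[s,s+T]$, so
$$|\phi(s+a)-\phi(s)|\le C\nu(|z|+\nu).\tag{26}$$

For $|\lambda|,|\lambda'|\le C\theta$, the function $\log E\exp\{\lambda\min_{[0,T]}(X-\lambda'v/2)\}$ is $O(1+L)$. It is convex in $\lambda$ and $O(L/\theta)$-Lipschitz in $\lambda'$. Hence
$$|\log\mathcal G_\lambda-\log\mathcal G|\le C(1+L)|z|/m\le C\zeta|z|.$$
Thus $-\Lambda=\log\mathcal G+O(\zeta(|z|+\zeta))$ and $\omega=O(\zeta)$. Apply Lemma 9. ∎

We need one more fact. In the setting of Section 3, suppose that $T=o(\tau)$, $s\sim\tau$, and both $f(s)-d(s)$ and $\max g$ are $o(u)$. Then
$$\kappa_s\to1.\tag{27}$$
Indeed, for every $\epsilon>0$, Borell–TIS gives $m^{-2}\log P(\max_{[-T,0]}|X|>\epsilon u)\to-\infty$. So $-m^{-2}\log P(U_s>ym^2)\to(1+y)^2/2$ for $|y|<1$. These functions of $y$ are convex, so their right derivatives at $0$ converge.

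**Proof of Theorem 2.** By stationarity we may use the window $[-T,0]$. Choose $K$ from Lemma 6 with $B=1$, and put $g(a)=d(\tau+a)-d(\tau)$. Let $\epsilon=\min(\epsilon_0,\zeta)$, where $\epsilon_0$ is a small constant. For $s\in I^+$ and a suitable $C_1\geq1$,
$$\theta|d(s+a)-d(s)-g(a)|\le C\zeta|z|\le\delta(s):=\epsilon z^2+C_1\zeta^2/\epsilon .$$
Note that $\zeta^2/\epsilon=O(\zeta+\zeta^2)=o(m^2)$.

The functions $f_\pm=d\pm\delta/\theta$ satisfy (11). For the corresponding processes $M_\pm$,
$$P(\max_IM_+>u)\le\psi_T^{\inf}\le P(\max_IM_->u)+e^{-m^2}.\tag{28}$$
Moreover $p_+\le p_Y\le p_-\le p_+e^{C\delta}$, where the last inequality is (14) with $\eta=0$. Lemma 10 now gives
$$p_\pm(s)=\mathcal G\,\Psi(m(s))\,e^{O(\delta(s))},$$
with an implied constant independent of $\epsilon_0$.

For small $\epsilon_0$, (10) and dominated convergence yield
$$\int_Ip_\pm=\mathcal G\,w\Psi(m)\sqrt{\frac{2\pi}{\alpha(\beta-\alpha)}}\;e^{O(\zeta+\zeta^2)+o(1)}.$$
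For each $\epsilon'>0$, the part of $I^+$ with $|s-\tau|\ge\epsilon'\tau$ contributes a vanishing fraction. So the endpoint assumption of Proposition 8 holds. By (27), we may also replace $\mathcal H(\kappa_s)$ by $\mathcal H$.

If $\zeta\le\log u$, apply (16). Otherwise apply (15), which loses only a factor $u^{O(1)}=e^{O(\zeta)}$. The main term is $e^{-m^2/2+o(m^2)}$, so the remainder in (28) is negligible. Comparison with (1) proves the estimate.

If $T\le\Delta u^\epsilon$, then $L\le Cu^{2\epsilon}$ by subadditivity of $\sigma$. Hence $\zeta\to0$ for small $\epsilon$.

If $\Delta\ll T\ll\tau$, then $L\to\infty$, and $\zeta^2=o(L)$ by (8) and (9). Retaining only the endpoints in the definition of $\mathcal G$ gives
$$\mathcal G\le2\Psi(\sqrt L/2)\le e^{-L/8}.\tag{29}$$
The logarithmic assertion follows. ∎

**Proof of Theorem 3.** For $\beta=1$, let $Y(t)=X(t)-ct$ on all of $\mathbb R$. Considering a point where $Y$ is maximal on $[-T,0]$ shows that
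$$\{\inf_{[-T,0]}Q>u\}=\{\sup_{s\ge0}Y(s)-\max_{[-T,0]}Y>u\}=\{\sup_{s\ge0}M(s)>u\},$$
where $M$ is defined with $f(s)=cs$ and $g(a)=ca$. Time reversal gives $M(s)\overset d=\min_{[s,s+T]}Y$, so $p=p_Y$.

Lemma 7, used with one fixed value of $K$, gives $\int_\tau^{2\tau}p_Y\ge e^{-C_0m^2}$. Now choose $K$ from Lemma 6 with $B=C_0+1$. Since $M\le Y$, the values $s\notin I$ are negligible and the endpoint assumption holds. Apply (16). The last assertion follows from Lemma 10, (10) and (27). ∎

## 5. Proof of Theorem 4

Here $\theta\to0$, $\Delta\to\infty$ and $L\to\infty$. By self-similarity, $\mathcal H(\kappa)=\kappa^{1/\alpha}\mathcal H$. Fix $K$ for which Theorem 3 applies to all $T\le u$.

Write $o_*(1)$ for a quantity whose upper limit in absolute value tends to $0$ with $a_0$. When $T=o(u)$, such a quantity is $o(1)$. By (8) and (9), $\nu^2=o_*(L)$ and $L=o_*(m^2)$.

Let $I_0=\{s:|z|\le K_0\sqrt L\}$. Using (10), choose the constant $K_0$ so that $m(s)^2\ge m^2+L$ whenever $s\in I$ and $|z|\ge K_0\sqrt L/2$, and so that
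$$\int_{I\setminus I_0}p_Y\le\int_{I\setminus I_0}\Psi(m(s))\,ds\le Cw\Psi(m)e^{-L/2}.\tag{30}$$

**Step 1: the quadratic form.** Use $\lambda$, $\phi$ and $k=k(T)$ from the proof of Lemma 10. Put
$$L_s=\lambda^2v(T),\qquad \Phi=\phi(s+T)-\phi(s),\qquad V=v(T)-k^2v(s).$$
Regression on $X(s)$ gives $\det\Sigma=v(s)V$ and
$$y^\top\Sigma^{-1}y=\frac{y_1^2}{v(s)}+\frac{(y_2-(1+k)y_1)^2}V,\qquad q=m(s)^2+\frac{(L_s/2-\Phi)^2}{L_s-m(s)^2k^2}.\tag{31}$$
It also gives $\lambda_2=(L_s/2-\Phi)/(\lambda V)$ and $\lambda_1=\lambda-(1+k)\lambda_2$.

On $I$ we have $m^2k^2=o_*(L)$, so $\Sigma$ is nonsingular. On $I_0$, (26) gives $\Phi=o_*(L)$. Thus, on $I_0$,
$$V=v(T)(1+o_*(1)),\qquad \lambda_i=\theta(\tfrac12+o_*(1)),\qquad q=m(s)^2+L(\tfrac14+o_*(1)).\tag{32}$$

Differentiating $q$ twice gives
$$q''=2\mathbf r^\top\Sigma^{-1}\mathbf r-\boldsymbol\lambda^\top\Sigma''\boldsymbol\lambda,\qquad \mathbf r=\mathbf b'-\Sigma'\boldsymbol\lambda .$$
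Here $\Sigma'_{ij}=(v'(s_i)+v'(s_j))/2$, with $s_1=s$ and $s_2=s+T$. Since $\theta v'(\tau)=2c$, we get $r_1=-c+o_*(1)$ and $r_2-r_1=O(T/\tau)$. By (7) and (31),
$$w^2q''=2\alpha^2-2\alpha(2\alpha-1)+o_*(1)=2\alpha(1-\alpha)+o_*(1)\quad\text{on }I_0.\tag{33}$$
For small $a_0$, therefore, $s_*$ is unique and $q(s_*)\le m^2+L/2$. In particular $s_*$ lies in the middle half of $I_0$.

**Step 2: only the endpoints matter.** Let $s\in I_0$, fix $y\in\mathbb R^2$, and condition on $Y(s_i)=u+y_i/\theta$ for $i=1,2$. Write
$$\theta(Y(s+a)-u)=D(a)+\Xi(a),$$
where $D$ is the conditional mean for $y=0$. Then $\Xi(0)=y_1$ and $\Xi(T)=y_2$. Since $\|\Sigma^{-1}\|\le C\theta^2/L$, regression and Cauchy–Schwarz give
$$E(\Xi(a)-\Xi(a'))^2\le C_y\theta^2v(a-a').$$
So the expected oscillation of $\Xi$ on an interval of length $r$ is at most $C_y\theta\sigma(r)$.

The function $D$ vanishes at $0$ and $T$. Subtracting the chord from each term of the regression formula gives, for $0\le h\le1$,
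$$D(hT)=\frac{\theta\lambda_1}2[hv(T)-v(hT)]+\frac{\theta\lambda_2}2[(1-h)v(T)-v((1-h)T)]+O(h(1-h)\nu^2).$$
By (7), $v(a)/a^{\alpha+1/2}$ is ultimately increasing. Hence
$$hv(T)-v(hT)\ge(\alpha-\tfrac12)h(1-h)v(T)-C.$$
Since $\theta\to0$ and $\nu^2=o_*(L)$, for small $a_0$ we obtain
$$D(a)\ge\frac{\Omega}{C}\,\frac{\min(a,T-a)}\Delta-o(1),\qquad \Omega=\frac{L\Delta}T\to\infty.$$

Fix a small $\epsilon>0$. Within distance $\epsilon\Delta$ of an endpoint, the expected oscillation of $\Xi$ is at most $C_y\epsilon^\rho$.

Now consider the points at distance between $2^j\epsilon\Delta$ and $2^{j+1}\epsilon\Delta$ from the nearest endpoint, where $j\ge0$. By Markov's inequality and Potter's bounds, the probability that $D+\Xi$ falls below $\min(y_1,y_2)$ there is at most $C_{y,\epsilon}\Omega^{-1}2^{-j(1-\alpha)/2}$. Summing over $j$ and then letting $\epsilon\to0$ shows that
$$\min(D+\Xi)\to\min(y_1,y_2)\quad\text{in probability}.$$

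The density of $(\theta(Y(s_i)-u))_{i=1,2}$ at $y$ is
$$\frac{e^{-q/2}}{2\pi\theta^2\sqrt{\det\Sigma}}\exp\Big\{-\frac{\boldsymbol\lambda^\top y}\theta-\frac{y^\top\Sigma^{-1}y}{2\theta^2}\Big\}.$$
Dominated convergence therefore gives, for each real $x$ and uniformly on $I_0$,
$$P(U_s>x)\sim\frac{e^{-q/2}}{2\pi\lambda_1\lambda_2\sqrt{\det\Sigma}}\,e^{-x(\lambda_1+\lambda_2)/\theta}.$$
Taking $x=0$ evaluates $p_Y(s)$. By log-concavity, we also get $\kappa_s\sim(\lambda_1+\lambda_2)/\theta$.

**Step 3: integration.** On $s_*+O(w)$, the quantities $q''$, $\lambda_i$ and $\det\Sigma$ vary by factors $1+o(1)$. If $T/u\to0$, this follows from (32) and (33). If $T/u$ has a positive limit, it follows from (7).

Laplace's method in Theorem 3, with domination supplied by (33), now gives (4). The integral over $I_0$ is at least $w\Psi(m)L^{-1/2}e^{-L/4}/C$, so (30) is negligible.

Let $T=o(u)$. The first formula in (5) follows from (1), (4), (32) and (33). Since $\alpha>1/2$, we have $L/m=o(\nu)$. On $I_0$, Taylor's formula and $2\phi'(s)=-(m(s)^2)'$ give
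$$L_s=L+o(\nu|z|),\qquad m(s)k\sim\alpha\nu,$$
$$\Phi=-\alpha(1-\alpha)z\nu+\tfrac12\alpha(2\alpha-1)\nu^2+o(z^2+\nu^2).$$
The last fraction in (31) equals $L_s/4+m(s)^2k^2/4-\Phi+o(z^2+\nu^2)$. Hence
$$q=m^2+\frac L4+\alpha(1-\alpha)\Big(z+\frac\nu2\Big)^2-\frac{\alpha(2\alpha-1)}4\nu^2+o(z^2+\nu^2).$$
Minimizing over $z$ completes the proof. ∎

## 6. Proof of Theorem 5

For fBm, $w\asymp u^H$ and $L/m\asymp u^{1-3H}T^{2H}$. Since $T=o(u)$, the stated conditions are equivalent to $\zeta\to0$. They are therefore sufficient, by Theorem 2.

For $H>1/2$, suppose that $\nu$ stays bounded away from $0$ along a subsequence. Then (5) and (29) give $\liminf\psi_T^{\inf}/(\mathcal G\psi_0)>1$ along it. This proves necessity.

For $H<1/2$, it suffices to prove (6). We use the classical identity [14]
$$\int_0^1|x-y|^{2H}\big(y(1-y)\big)^{-1/2-H}dy=\frac\pi{\cos\pi H},\qquad0\le x\le1.$$
Let $\mu$ be the $\mathrm{Beta}(\frac12-H,\frac12-H)$ law rescaled to $[0,T]$, and put $\varepsilon=A_Hv(T)/2$. The identity says that $\int v(a-b)\,\mu(db)=2\varepsilon$ for all $a\in[0,T]$. In Lemma 9 we therefore have
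$$\operatorname{Var}\bar X=\bar v-\varepsilon,\qquad x^2k(a)=\lambda^2(v(s+a)-\bar v)/2,\qquad k=O(T/\tau).$$

Define $F(\lambda)=\log E\exp\{\lambda\min_a(X(s+a)-\bar X)\}$, which does not depend on $s$. Tilting by $\lambda\int X\,d\mu$ in the definition of $\mathcal G_\lambda$, and using the same identity, gives
$$\log\mathcal G_\lambda=F(\lambda)-\lambda^2\varepsilon/2.\tag{34}$$
On $[0,\infty)$, the function $F$ is convex and satisfies $-C\lambda\sigma(T)\le F(\lambda)\le0$. It is therefore $C\sigma(T)$-Lipschitz.

Let $\hat m(r)=(u+cr)/\sqrt{v(r)-\varepsilon}$, with minimizer $\hat\tau\sim\tau$ on $I^+$ and minimum $\hat m$. Its rescaled $C^2$ limit is the same as that of $m(\cdot)$, so the analogue of (10) holds. Define $\hat\theta$ by the first equation below. The second is then the first-order condition for $\hat\tau$:
$$\hat\theta\,(v(\hat\tau)-\varepsilon)=u+c\hat\tau,\qquad \hat\theta v'(\hat\tau)=2c.\tag{35}$$

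Put $r=s+T/2$ and $\hat z=(r-\hat\tau)/w$. By symmetry of $\mu$,
$$x^2=\hat m(r)^2+O(\nu^2),\qquad \lambda/\hat\theta=1+O((|\hat z|+\nu)/m).$$
The expression minimized in $\Lambda$ is $\lambda(X(s+a)-\bar X)+\phi(s+a)-\bar\phi$, where again $\phi=\lambda^2v/2-\lambda d$. By (35), the bound (26) holds with $\hat z$ in place of $z$.

With $\omega'=\nu+(1+\sqrt L)/m=\nu+o(1)$, Lemma 9 gives
$$\log p_Y(s)=\log\Psi(\hat m(r))+F(\hat\theta)+O\big(\omega'(1+\omega'+|\hat z|)\big).$$
Integrating, and using Theorem 3 and (1), we obtain
$$\log(\psi_T^{\inf}/\psi_0)=(m^2-\hat m^2)/2+F(\hat\theta)+O(\nu+\nu^2)+o(1).\tag{36}$$

Now regard $\varepsilon=o(v(\tau))$ as a parameter. Differentiating $\hat m^2$ and (35) gives
$$\frac{d\hat m^2}{d\varepsilon}=\hat\theta^2,\qquad \frac{d\log\hat\theta}{d\varepsilon}\sim\frac{1-2H}{(1-H)v(\tau)}.$$
Consequently
$$\hat m^2=m^2+\theta^2\varepsilon+(1+o(1))\frac{1-2H}{1-H}\frac{A_H^2L^2}{4m^2},$$
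$$F(\hat\theta)-F(\theta)=O(L^{3/2}/m^2)=o(L/m).$$
Finally, $\nu=o(L/m)$ because $H<1/2$. Substituting into (36) and using (34) proves (6). ∎

## 7. Proof of Theorem 1

Let $r=r(u)=\mathcal H\psi_0/\Delta=e^{-m^2/2+o(m^2)}$. By (2) and monotonicity in $T$, it suffices to treat $T\ge e^{m^2/3}$ with $rT=O(1)$.

Divide $[0,T]$ into $n\sim T/\ell$ blocks of length $\ell=e^{m^2/4}$, separated by gaps of length $e^{m^2/8}$. By (2), an exceedance in a gap or in the final incomplete block has probability $o(rT)$.

**Discretization.** Choose $B_1>0$ so that $\epsilon=u^{-B_1}$ satisfies $\theta\epsilon\to0$. Replacing $u$ by $u+\epsilon$ changes $m^2$ by $O(\theta\epsilon)$. So $r(u+\epsilon)\sim r(u)$, by (1).

Take $K$ from Lemma 6 with $B=1$. Place translates of one grid of mesh $u^{-B_2}$ on the sets $(\text{block})\times I$. Let $A_j$ be the event that $X(t+s)-X(t)-d(s)>u$ at some grid point $(t,s)$ of block $j$.

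The event $A_j$ implies that $Q$ exceeds $u$ on block $j$. Conversely, an exceedance of $u+\epsilon$ on that block implies $A_j$, outside an event of probability $O(\ell e^{-m^2})$. This follows from Lemma 6 and Borell–TIS on the grid cells, provided $B_2$ is large.

Applying (2) at both levels gives $P(A_j)\sim r\ell$ and
$$\psi_T^{\sup}=P\Big(\bigcup_jA_j\Big)+o(rT).$$

**Decoupling.** There are $N=Te^{o(m^2)}$ grid variables, and their standardized levels are all at least $m$. Since $|v''(t)|\le Ct^{\alpha-1}$ for large $t$, variables in different blocks have correlation at most $\varrho=e^{-m^2/C}$ in absolute value.

Compare with the vector in which the blocks are independent. The normal comparison lemma [16, Theorem 4.2.1] gives
$$\Big|P\Big(\bigcap_jA_j^c\Big)-(1-P(A_1))^n\Big|\le CN^2\varrho\,e^{-m^2/(1+\varrho)}=(rT)^2e^{-m^2/C+o(m^2)}=o(rT).$$
Since $P(A_1)\to0$ and $nP(A_1)\sim rT$, the theorem follows. ∎

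## References

1. K. Dębicki, P. Liu, Extremes of stationary Gaussian storage models, *Extremes* 19 (2016), 273–302; arXiv:1506.05821.
2. A. B. Dieker, Extremes of Gaussian processes over an infinite horizon, *Stochastic Process. Appl.* 115 (2005), 207–248.
3. V. I. Piterbarg, Large deviations of a storage process with fractional Brownian motion as input, *Extremes* 4 (2001), 147–164.
4. K. Dębicki, K. M. Kosiński, On the infimum attained by the reflected fractional Brownian motion, *Extremes* 17 (2014), 431–446.
5. J. Hüsler, V. I. Piterbarg, Limit theorem for maximum of the storage process with fractional Brownian motion as input, *Stochastic Process. Appl.* 114 (2004), 231–250.
6. K. M. Kosiński, P. Liu, Sample path properties of reflected Gaussian processes, *ALEA* 15 (2018), 453–478.
7. K. Dębicki, E. Hashorva, P. Liu, Sojourns of fractional Brownian motion queues: transient asymptotics, arXiv:2308.15662.
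8. K. Dębicki, E. Hashorva, S. Novikov, Expected infimum and persistence probabilities of log-normal stationary Brown–Resnick processes, arXiv:2609.12321.
9. K. Dębicki, E. Hashorva, S. Novikov, Tail behaviour of infimum of Gaussian processes, arXiv:2611.11285.
10. E. Hashorva, S. Novikov, High minima of Gaussian processes: overshoots and minimizer locations, arXiv:2607.20714.
11. M. Mandjes, P. Mannersalo, I. Norros, M. van Uitert, Large deviations of infinite intersections of events in Gaussian processes, *Stochastic Process. Appl.* 116 (2006).
12. A. Chakrabarty, G. Samorodnitsky, Asymptotic behaviour of high Gaussian minima, *Stochastic Process. Appl.* 128 (2018).
13. J. M. P. Albin, On extremal theory for stationary processes, *Ann. Probab.* 18 (1990).
14. G. Pólya, G. Szegő, Über den transfiniten Durchmesser (Kapazitätskonstante) von ebenen und räumlichen Punktmengen, *J. Reine Angew. Math.* 165 (1931).
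15. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1989.
16. M. R. Leadbetter, G. Lindgren, H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes*, Springer, 1983.
17. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
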